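\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\title[Semi-linear representations and homogeneous bundles]
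{Semi-linear representations, homogeneous bundles and differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $L$ be the function field of $\PP^n_k$, $n\ge1$. We show that taking the
generic fibre is an equivalence between the coherent $\PGL_{n+1}(k)$-sheaves on
$\PP^n_k$ and \emph{all} finite-dimensional $L$-semi-linear representations of
$\PGL_{n+1}(k)$, if and only if $k$ is not algebraic over a finite field.
Rovinsky had constructed such sheaves for representations extendable to
$\End(L/k)$, assuming that $n\ge2$ and that $k$ has characteristic zero and
enough roots of unity. Our proof works for homogeneous varieties of split simple
groups. Over algebraically closed fields of characteristic zero we classify the
semi-linear representations of $\PGL_{n+1}(k)$.

As an application we describe, for every field $k$ of characteristic zero, the
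category of admissible semi-linear representations of the automorphism group of
a universal domain $F/k$. Its irreducible objects are the Schur functors of
$\Omega^1_{F/k}$. This was conjectured by Rovinsky, and proved by him for
$k=\overline{\Q}$.
\end{abstract}
\maketitle

\parskip 2mm
\section{Introduction}

Let a semigroup $\Gamma$ act on a field $L$ by endomorphisms. A {\sl semi-linear
representation} of $\Gamma$ is an $L$-space $V$ with an additive $\Gamma$-action
satisfying $g(fv)=gf\cdot gv$. It is {\sl non-degenerate} if $gV$ spans $V$ for
all $g$. In dimension $r$ this says that $V$ is given by a class in
$H^1(\Gamma,\GL_rL)$.

Let an algebraic group $G$ act on a variety $X$ over a field $k$, and put
$\Gamma=G(k)$. A {\sl $\Gamma$-sheaf} is an $\cO_X$-module with a compatible
action of the abstract group $\Gamma$. We call it {\sl $G$-equivariant} only if
this action comes from an algebraic action of $G$. There is the generic fibre
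functor
\begin{equation}\label{gen}
\{\text{coherent $\Gamma$-sheaves on $X$}\}\longrightarrow
\left\{\begin{array}{c}\text{finite-dimensional $k(X)$-semi-linear}\\
\text{representations of $\Gamma$}\end{array}\right\}.
\end{equation}

\subsection{} Take $G=\PGL_{n+1}$, $X=\PP^n_k$ and $L=k(X)$. The main theorem of
\cite{pgl} (Theorem 6.5 there) places $V$ in the essential image of (\ref{gen})
under four assumptions: $V$ extends to a non-degenerate representation of the
semigroup $\End(L/k)$; $n\ge2$; $k$ has characteristic zero; and $k$ contains all
$\ell$-primary roots of unity for some $\ell$. The sheaf is shown to be
equivariant if, in addition, $k$ is obtained from $\Q$ by adjoining radicals.
As pointed out in \cite[\S1]{adm}, for the construction of the sheaf
extendability can be weakened to the condition that the restriction of $V$ to a
maximal torus comes from a unipotent linear representation.

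We remove all four assumptions. For every $n\ge1$ we prove the following.
\begin{itemize}
\item {\it The functor {\rm(\ref{gen})} is an equivalence if and only if $k$ is
not algebraic over a finite field} (Theorem \ref{main}). Over an infinite
algebraic extension of a finite field it already misses some representations of
degree one (see the appendix).
\item In characteristic zero, the semi-linear representations of $\SL_{n+1}(k)$
are equivalent to the representations of an explicit pro-algebraic group
(Theorem \ref{class}). For algebraically closed $k$ this classifies those of
$\PGL_{n+1}(k)$; the irreducible ones are listed in Corollary \ref{irr}.
\item In characteristic zero, the sheaf of an extendable representation is an
iterated extension of equivariant sheaves. It is equivariant whenever $k$ is
algebraic over $\Q$ (Corollary \ref{ext}).
\end{itemize}
The equivalence is proved for all homogeneous varieties of split adjoint simple
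groups, and the classification for all flag varieties of split simply connected
simple groups.

Instead of the local analysis of \cite{pgl}, we look directly for an invariant
family of lattices in $V$, one at each prime divisor of $X$. A basis of $V$ gives
a family which each element of $\Gamma$ changes at finitely many divisors only.
For a one-dimensional split torus we correct it by passing to the limit along
orbits (Lemma \ref{torus}). A rational factorization of $G$ into such tori then
shows that the lattice transported from a general translate of a divisor does not
depend on the translate (Proposition \ref{lattices}).

The first step is a form of the fact that $\Z^2$ has one end. Almost invariant
sets of divisors are used by Cantat and Cornulier \cite{cc} to regularize
birational actions, and Sch\"afke and Singer \cite{ss} use two independent
dilations to reduce difference systems in one variable to constant coefficients.
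The classification rests on a case of a conjecture of Borel and Tits
\cite[8.19]{bt}, due in rank at least two to I.~Rapinchuk \cite{ra}. We include
a short proof of the version that we need.

\subsection{} Let $k$ have characteristic zero, let $F$ be an algebraically
closed extension of $k$ of countably infinite transcendence degree, and write
$G_{F/K}=\mathrm{Aut}(F/K)$. An $F$-semi-linear representation $V$ of $G_{F/k}$
is {\sl smooth} if it is the union of the spaces $V^{G_{F/K}}$ for $K$ finitely
generated over $k$. It is {\sl admissible} if, moreover,
$\dim_KV^{G_{F/K}}<\infty$ for all such $K$.

The main theorem of \cite{pgl} was offered as evidence for the conjecture of
\cite[\S7.2]{pgl}. Part (2) of that conjecture says that every irreducible
admissible semi-linear representation embeds into
$\bigotimes_F^\bullet\Omega^1_{F/k}$. It is proved in \cite{adm} for
$k=\overline{\Q}$; see also the survey \cite{surv}. For more general $k$,
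\cite{adm} determines the composition factors of the restrictions to the
projective groups.

We prove part (2) for all $k$: {\it the irreducible admissible semi-linear
representations are exactly the Schur functors $S^\lambda_F\Omega^1_{F/k}$}
(Corollary \ref{conj}). More precisely, Theorem \ref{adm-th} identifies the whole
category of admissible semi-linear representations with a category of modules
defined in terms of finite sets and the ring $k\otimes_\Q k$. The generators
$\fm^{\otimes q}$ that we use are taken from \cite{adm}. Part (1) of the
conjecture, which implies Bloch's conjecture on $0$-cycles, is not proved here.

\section{Invariant lattices}\label{sec-lat}

In this section $k$ is not algebraic over a finite field, and $G$ is a split
almost simple $k$-group, assumed adjoint if $k$ has characteristic $2$. The group
$\Gamma=G(k)$ is Zariski dense in $G$. Let $X$ be a {\sl homogeneous}
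$G$-variety: it is geometrically integral and $G(\bar k)$ is transitive on
$X(\bar k)$. In particular $X$ is smooth.

Let $V$ be a finite-dimensional semi-linear representation of $\Gamma$ over
$L=k(X)$, where $gf=f\circ g^{-1}$. A {\sl lattice at} a prime divisor $D$ is an
$\cO_{X,D}$-submodule of $V$ spanned by a basis. An element $g\in\Gamma$ sends
lattices at $D$ to lattices at $gD$. Fix a basis of $V$ and let $\Lambda_D$ be
the lattice at $D$ that it spans. Looking at the matrix of $g$, we see that
\begin{equation}\label{almost}
\text{for each $g\in\Gamma$ one has $g\Lambda_D=\Lambda_{gD}$ for all but
finitely many $D$.}
\end{equation}
On a torus, the exceptional set can be controlled uniformly.

\begin{lemma}\label{torus}
Let $S\cong\Gm$ be a subgroup of $G$. There is a finite set $\Sigma$ of prime
divisors such that $t\Lambda_D=\Lambda_{tD}$ whenever $t\in S(k)$, the divisor
$D$ is not $S(k)$-invariant, and $D,tD\notin\Sigma$.
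\end{lemma}
{\it Proof.} Throughout the proof we consider only prime divisors that are not
$S(k)$-invariant. Their stabilizers in $S(k)=k^\times$ are not Zariski dense, so
they are finite. By the assumption on $k$, the group $k^\times$ contains $\Z^2$.
Fix $a\in S(k)$ of infinite order. Then $a^{\Z}$ acts freely on our divisors, and
each $S(k)$-orbit consists of infinitely many $a^{\Z}$-orbits.

Let $B$ be the finite set of $D$ with $a\Lambda_D\ne\Lambda_{aD}$. The sequence
$a^{-j}\Lambda_{a^jD}$ of lattices at $D$ changes only at those $j$ for which
$a^jD\in B$. Denote by $\Lambda^+_D$ its value for $j\gg0$ and by $\Lambda^-_D$
its value for $j\ll0$. For $t\in S(k)$, (\ref{almost}) gives
$t\Lambda_{a^jD}=\Lambda_{a^jtD}$ when $|j|$ is large. Hence
$$t\Lambda^{\pm}_D=\Lambda^{\pm}_{tD}.$$

If $a^{\Z}D$ misses $B$, then $\Lambda_D^+=\Lambda_D=\Lambda_D^-$. Every
$S(k)$-orbit contains such a $D$, so $\Lambda^+=\Lambda^-$ everywhere. On each of
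the finitely many $a^{\Z}$-orbits meeting $B$, the family $\Lambda$ agrees with
$\Lambda^+$ far enough in one direction, and with $\Lambda^-=\Lambda^+$ far
enough in the other. Thus $\Sigma=\{D\mid\Lambda_D\neq\Lambda_D^+\}$ is finite,
and it has the required property. \qed

Fix a split maximal torus $T$ and root homomorphisms
$u_\alpha:{\mathbb G}_a\to G$. Recall that multiplication identifies the product
of the negative root subgroups, $T$ and the positive root subgroups with an open
subset $C\subset G$, the big cell.

\begin{lemma}\label{factor}
There are subgroups $S_1,\dots,S_m\cong\Gm$ of $G$, a dense open $U\subset G$ and
morphisms $t_i:U\to S_i$ over $k$ such that $g=t_1(g)\cdots t_m(g)$ on $U$.
\end{lemma}
{\it Proof.} As $T$ is a product of copies of $\Gm$, it suffices to factor
$u_\alpha(a)$ rationally in $a$. If $\gamma$ is a cocharacter of $T$ with
$\langle\alpha,\gamma\rangle=e\neq0$, then
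$$u_\alpha(b^e-1)=\gamma(b)\cdot\big(u_\alpha(1)\gamma(b)^{-1}u_\alpha(1)^{-1}\big)$$
is a product of elements of two fixed one-dimensional split tori. If $G$ is
adjoint, take $e=1$ and $b=a+1$. Otherwise take $\gamma=\alpha^\vee$ and use
$u_\alpha(a)=u_\alpha(b^2-1)u_\alpha(c^2-1)^{-1}$ with $b=(a+1)/2$ and
$c=(a-1)/2$. \qed

\begin{proposition}\label{lattices}
There are lattices $\Lambda^\circ_D$ such that
$g\Lambda^\circ_D=\Lambda^\circ_{gD}$ for all $g\in\Gamma$ and all $D$, and
$\Lambda^\circ_D=\Lambda_D$ for all but finitely many $D$.
\end{proposition}
{\it Proof.} Take $S_i$, $U$, $t_i$ from Lemma \ref{factor}. Let $\Sigma$ be the
union of the finite sets that Lemma \ref{torus} attaches to $S_1,\dots,S_m$.

Fix $D$. The Zariski closure $H$ of its stabilizer in $\Gamma$ is a proper
subgroup of $G$, since $X$ is homogeneous. The elements $g\in\Gamma$ with
$gD\in\Sigma$ lie in finitely many cosets of $H$. Those for which $gD$ is
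$S_i(k)$-invariant lie in the closed set $\{g\mid g^{-1}S_ig\subset H\}$. This
set is proper, because the conjugates of $S_i$ generate $G$. So there is a dense
open $U_D\subset G$ such that, for $g\in U_D(k)$, the divisor $gD$ is outside
$\Sigma$ and is invariant under none of the groups $S_i(k)$.

For $g\in\Gamma$ put $\phi_D(g)=g^{-1}\Lambda_{gD}$. This is a lattice at $D$.
By Lemma \ref{torus}, $\phi_D(tg)=\phi_D(g)$ if $t\in S_i(k)$ and
$g,tg\in U_D(k)$. The conditions
$$h\in U_D,\qquad t_i(g)\cdots t_m(g)h\in U_D\quad(1\le i\le m)$$
define a dense open set of pairs $(g,h)\in U\times G$, and
$\phi_D(gh)=\phi_D(h)$ at its $k$-points. After the change of variables
$(g,h)\mapsto(gh,h)$, we obtain a dense open $O\subset G\times G$ with
$\phi_D(g)=\phi_D(h)$ for all $(g,h)\in O(k)$. If $g,g'\in\Gamma$ lie in the
first projection of $O$, some $h\in\Gamma$ satisfies $(g,h),(g',h)\in O$.
Therefore $\phi_D$ is constant on the $k$-points of a dense open subset of $G$.
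Let $\Lambda^\circ_D$ be its value there. The identity
$\phi_{gD}(h)=g\phi_D(hg)$ gives $\Lambda^\circ_{gD}=g\Lambda^\circ_D$.

We claim that $\Lambda^\circ_D=\Lambda_D$ for $D\notin\Sigma$. It suffices to
show that the set
$$Z=\{g\in\Gamma\mid gD\notin\Sigma,\ \Lambda_{gD}\neq\Lambda^\circ_{gD}\}$$
is empty. It is not dense, since $\phi_D\ne\Lambda^\circ_D$ on $Z$. If $g\in Z$,
then $tg\in Z$ for all but finitely many $t\in S_i(k)$. This is clear if $gD$ is
$S_i(k)$-invariant. Otherwise $tgD\notin\Sigma$ for all but finitely many $t$,
and for these $t$
$$\Lambda_{tgD}=t\Lambda_{gD}\ne t\Lambda^\circ_{gD}=\Lambda^\circ_{tgD}.$$
So the closure of $Z$ is stable under left multiplication by each $S_i$, and
hence by $G$. Being a proper subset of $G$, it is empty. \qed

\section{Linear representations of groups of points}\label{sec-lin}

In this section $k$ has characteristic zero and $G$ is a split almost simple
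$k$-group. Consider $R=k\otimes_\Q k$ as a $k$-algebra via the first factor, and
let $\fn$ be the kernel of the multiplication $R\to k$. The letter $A$ always
denotes a quotient of $R$ by an ideal of finite codimension contained in $\fn$.
These quotients form a filtered projective system.

For $H=G$ or $T$, taken with its split model over $\Q$, let $H_A$ be the Weil
restriction of $H\times_\Q A$ from $A$ to $k$, so that $H_A(k)=H(A)$. This group
is connected: over $\bar k$ it is an extension of a product of copies of $H$ by a
unipotent group. The maps $A\to k$ and $a\mapsto a\otimes1$ induce algebraic
homomorphisms $\varepsilon$ and $j$, and the map $a\mapsto1\otimes a$ induces an
abstract homomorphism $\iota$:
$$\varepsilon:H_A\to H,\qquad j:H\to H_A,\qquad\iota:H(k)\to H_A(k).$$
Both $j$ and $\iota$ are sections of $\varepsilon$, and they agree on $H(\Q)$.
We let $H_A$ act on any $H$-variety through $\varepsilon$. Via $\iota$, an
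$H_A$-equivariant sheaf is then an $H(k)$-sheaf. We call a $k$-linear
representation of $H(k)$, or an $H(k)$-sheaf, {\sl standard} if it comes via
$\iota$ from an algebraic action of some $H_A$.

\begin{lemma}\label{dense}
The image of $\iota$ is Zariski dense in $H_A$. Consequently, a morphism of
$H_A$-equivariant coherent sheaves that commutes with $H(k)$ commutes with $H_A$.
\end{lemma}
{\it Proof.} The image of $1\otimes k$ in $A$ is a $\Q$-subspace containing a
$k$-basis, so it is dense in the affine space $A$. Its non-zero elements are
units. This settles the case of $T$. It also shows that $\iota(C(k))$ is dense in
the Weil restriction $C_A$ of the big cell, which is open in $G_A$. For the last
assertion, note that the space of morphisms between two equivariant coherent
sheaves is a rational representation of $H_A$. \qed

The next lemma is contained in the main theorem of \cite{ra} when $G$ is simply
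connected of rank at least two and $k$ is algebraically closed.

\begin{lemma}\label{BT}
Let $\rho:G(k)\to\GL(W)$ be a $k$-linear representation of finite degree $r$. If
$G$ is simply connected, or if $\rho|_{T(k)}$ is standard, then $\rho$ is
standard.
\end{lemma}
{\it Proof.} The element $u_\alpha(a)$ is conjugate to its fourth power. Raising
to the fourth power therefore permutes the eigenvalues of $\rho(u_\alpha(a))$,
so they are $e$-th roots of unity for $e=4^{r!}-1$. As
$u_\alpha(a)=u_\alpha(a/e)^e$, all $\rho(u_\alpha(a))$ are unipotent. The formula
$$N_\alpha(c\otimes a)=c\log\rho(u_\alpha(a))$$
defines a $k$-linear map $N_\alpha:R\to\End(W)$, whose values are commuting
nilpotent operators. Conjugation by $\rho(\alpha^\vee(b))$ sends $N_\alpha(z)$ to
$N_\alpha((1\otimes b^2)z)$. Since the squares span $k$ over $\Q$, the kernel of
$N_\alpha$ is an ideal of finite codimension. So all $N_\alpha$ factor through
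some $A$, and $\rho(u_\alpha(a))$ is the value at $1\otimes a$ of the polynomial
map $\exp N_\alpha:A\to\GL(W)$.

If $G$ is simply connected, the simple coroots identify $T$ with a product of
copies of $\Gm$. One has $\alpha^\vee(b)=w_\alpha(b)w_\alpha(1)^{-1}$, where
$w_\alpha(b)=u_\alpha(b)u_{-\alpha}(-b^{-1})u_\alpha(b)$. So in both cases, for a
suitable $A$, the restriction $\rho|_{T(k)}$ comes from a morphism of varieties
$T_A\to\GL(W)$. Multiplying, we get a morphism $\sigma:C_A\to\GL(W)$ with
$\sigma\iota=\rho$ on $C(k)=\iota^{-1}(C_A(k))$.

By Lemma \ref{dense}, $\sigma(gh)=\sigma(g)\sigma(h)$ whenever $g,h,gh\in C_A$.
For $h\in C_A(k)$, the formula $\sigma(g)=\sigma(gh)\sigma(h)^{-1}$ extends
$\sigma$ to $C_Ah^{-1}$, and these open sets cover $G_A$. Thus $\sigma$ extends
to an algebraic homomorphism. Finally $\rho=\sigma\iota$, since $C(k)$ generates
$G(k)$. \qed

\begin{lemma}\label{sheaf}
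Let $X=G/P$ with $P$ parabolic, and let $\cL$ be the anticanonical sheaf of $X$.
A coherent $G(k)$-sheaf $\cV$ is standard if the representation
$W=H^0(X,\cV\otimes\cL^m)$ is standard for $m\gg0$. In particular, $\cV$ is
always standard if $G$ is simply connected.
\end{lemma}
{\it Proof.} The sheaf $\cL$ is ample and $G$-equivariant, so it is
$G_A$-equivariant via $\varepsilon$. For large $m$, the $G(k)$-sheaf $\cV$ is the
quotient of the $G_A$-equivariant sheaf $W\otimes_k\cL^{-m}$ by a $G(k)$-stable
subsheaf ${\mathcal K}$. For large $m'$ the sheaf ${\mathcal K}\otimes\cL^{m'}$
is generated by its global sections. They form a $G(k)$-stable subspace of
$W\otimes_kH^0(X,\cL^{m'-m})$, which is $G_A$-stable by Lemma \ref{dense}. Hence
${\mathcal K}$ is $G_A$-stable. \qed

\section{Main theorem}

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $k$ be a field that is not algebraic over a finite field. Let $G$ be a
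split almost simple $k$-group, adjoint if $k$ has characteristic $2$, and let $X$
be a homogeneous $G$-variety. Then every coherent $G(k)$-sheaf on $X$ is locally
free, and the functor {\rm(\ref{gen})} is an equivalence of tensor categories.
\item Let $k$ be any field, $n\ge1$, $G=\PGL_{n+1}$ and $X=\PP^n_k$. Then
{\rm(\ref{gen})} is an equivalence if and only if $k$ is not algebraic over a
finite field.
\end{enumerate}
\end{theorem}
{\it Proof.} As $\Gamma=G(k)$ is dense in $G$, the only non-empty
$\Gamma$-invariant open subset of $X$ is $X$ itself. Applied to the locus where a
coherent $\Gamma$-sheaf is locally free, this gives the first assertion. A
morphism between the generic fibres of two such sheaves is an invariant rational
section of their sheaf of homomorphisms. Its domain of definition is invariant,
so it is regular. Thus the tensor functor (\ref{gen}) is fully faithful.

Given $V$, take the lattices of Proposition \ref{lattices}, and for non-empty
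open $U\subset X$ put
$$\cV(U)=\{v\in V\mid v\in\Lambda^\circ_D\text{ for all $D$ meeting $U$}\}.$$
This is a quasi-coherent $\Gamma$-subsheaf of the constant sheaf $V$. As $X$ is
normal and $\Lambda_D^\circ=\Lambda_D$ for almost all $D$, the chosen basis of
$V$ gives inclusions $\cO(-D_0)^r\subset\cV\subset\cO(D_0)^r$ for some divisor
$D_0$, where $r=\dim_LV$. So $\cV$ is coherent with generic fibre $V$.

This proves (1). Part (2) follows from (1) and Proposition \ref{sharp}. \qed

\begin{theorem}\label{class}
Let $k$ have characteristic zero, let $G$ be split, almost simple and simply
connected, and let $P$ be a parabolic subgroup. Put
$P_A=\varepsilon^{-1}(P)\subset G_A$. Every finite-dimensional semi-linear
representation of $G(k)$ over $k(G/P)$ is the generic fibre of a
$G_A$-equivariant vector bundle for some $A$. Taking the fibre at the base point
identifies the category of these representations with the category of
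finite-dimensional algebraic representations of $\varprojlim_AP_A$.
\end{theorem}
{\it Proof.} By Theorem \ref{main} and Lemmas \ref{dense} and \ref{sheaf}, our
category is the filtered union of the categories of $G_A$-equivariant vector
bundles on $G/P=G_A/P_A$. Such bundles are equivalent to representations of
$P_A$. \qed

For an algebraic representation $W$ of $\SL_{n+1}$ and a field embedding
$\varphi:k\to k$, let $W^\varphi$ be the representation of $\SL_{n+1}(k)$
obtained by first applying $\varphi$ to the matrix entries.

\begin{corollary}\label{irr}
Let $k$ be algebraically closed of characteristic zero and $n\ge1$. The
irreducible finite-dimensional semi-linear representations of $\SL_{n+1}(k)$ over
$k(\PP^n_k)$ are, without repetition, the generic fibres of the sheaves
$$S^\lambda\Omega^1_{\PP^n_k/k}\otimes\cO(d)\otimes_k
\bigotimes\nolimits_{\varphi\neq\mathrm{id}}(W_\varphi)^\varphi.$$
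Here $\lambda$ is a partition with fewer than $n$ parts, $d\in\Z$, and $\varphi$
runs over the non-identical field embeddings $k\to k$. The $W_\varphi$ are
irreducible algebraic representations of $\SL_{n+1}$, almost all trivial. The
irreducible semi-linear representations of $\PGL_{n+1}(k)$ are those in this list
on which the centre of $\SL_{n+1}(k)$ acts trivially.
\end{corollary}
{\it Proof.} The $k$-algebra homomorphisms $R\to k$ are the maps
$c\otimes a\mapsto c\varphi(a)$. So $A$ is a product of local algebras indexed by
a finite set $\Phi\ni\mathrm{id}$ of embeddings, and every such set occurs. The
quotient of $P_A$ by its unipotent radical is
$\GL_n\times\prod_{\varphi\in\Phi-\{\mathrm{id}\}}\SL_{n+1}$. Its irreducible
representations are the tensor products of irreducible representations of the
factors. Those of $\GL_n$ give the bundles
$S^\lambda\Omega^1_{\PP^n_k/k}\otimes\cO(d)$. \qed

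We can now strengthen the equivariance statement of \cite[Theorem 6.5]{pgl} too.

\begin{corollary}\label{ext}
Let $k$ have characteristic zero, $n\ge1$, $G=\PGL_{n+1}$ and $L=k(\PP^n_k)$. Let
$V$ be a non-degenerate finite-dimensional semi-linear representation of
$\End(L/k)$. Then the $G(k)$-sheaf $\cV$ with generic fibre $V$ is standard, and
it has a finite filtration by $G(k)$-subsheaves with $G$-equivariant quotients.
If $k$ is algebraic over $\Q$, then $\cV$ is $G$-equivariant.
\end{corollary}
{\it Proof.} Identify the open $T$-orbit $Y\subset\PP^n_k$ with $T$. For $d\ge1$
let $\pi_d:Y\to Y$ be the $d$-th power map, and $\xi_d\in\End(L/k)$ the
corresponding endomorphism. Let $t\in T(k)$ act on $\pi_d^*(\cV|_Y)$ through the
action of $t^d$ on $\cV$. Since $t\xi_d=\xi_dt^d$ and $V$ is non-degenerate, the
map $f\otimes v\mapsto f\cdot\xi_dv$ defines a generic isomorphism of
$T(k)$-sheaves
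\begin{equation}\label{power}
\pi_d^*(\cV|_Y)\cong\cV|_Y.
\end{equation}
The open set where it is an isomorphism is $T(k)$-invariant, so it is all of $Y$.

The map $t\mapsto t^{n+1}$ lifts to an algebraic homomorphism $T\to\SL_{n+1}$,
and $\cV$ is standard as an $\SL_{n+1}(k)$-sheaf by Lemma \ref{sheaf}. So
(\ref{power}) for $d=n+1$ shows that $\cV|_Y$ is $T_A$-equivariant for some $A$.
Write $T_A=j(T)\times Z$, where $Z=\ker\varepsilon$ is connected and commutative.
Then $\cV|_Y=\cO_Y\otimes_kW_0$ for a representation $W_0$ of $Z$. By
(\ref{power}) for $d=2$ and Lemma \ref{dense}, $W_0$ is isomorphic to its
pull-back under $z\mapsto z^2$. So the finite set of weights of $Z$ in
$W_0\otimes_k\bar k$ is stable under squaring. The character group of $Z$ is
torsion-free, hence these weights are trivial and $Z$ acts unipotently.

The space $W=H^0(\PP^n_k,\cV\otimes\cL^m)$ is a $T(k)$-stable subspace of
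$H^0(Y,\cV\otimes\cL^m)$. It is therefore a representation of $T_A$ on which $Z$
acts unipotently. By Lemmas \ref{BT} and \ref{sheaf}, for $m\gg0$ and after
enlarging $A$, it is a representation of $G_A$, and $\cV$ is a $G_A$-equivariant
quotient of $W\otimes_k\cL^{-m}$.

The group $N=\ker(G_A\to G)$ is connected, and over $\bar k$ one of its maximal
tori lies in $Z$. That torus acts trivially on $W$, so $N$ acts unipotently.
Hence $W$ has a $G_A$-stable filtration with trivial action of $N$ on the
quotients, and this induces the required filtration of $\cV$. If $k$ is algebraic
over $\Q$, then $A$ is \'etale over $k$. In that case $N$ is semi-simple, so it
acts trivially. \qed

{\it Remark.} The last assertion fails for every $k$ transcendental over $\Q$, as
the quotients of $\Omega^1_{L/\Q}$ described in \cite[\S1.1]{pgl} show.

\section{Admissible semi-linear representations}

Let $k$ be any field of characteristic zero, and let $F$ be as in the
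introduction. Denote by $\cC$ the category of smooth semi-linear representations
of $G_{F/k}$, and by $\cA$ its full subcategory of admissible ones. Fix a
transcendence basis $x_1,x_2,\dots$ of $F/k$. Put $K_n=k(x_1,\dots,x_n)$ and, for
$V\in\cC$, put $V_n=V^{G_{F/K_n}}$. This is a semi-linear representation of
$\mathrm{Aut}(K_n/k)$.

We use two standard facts. First, for a semi-linear representation $U$ of a group
$H$ over a field $K$, the map $K\otimes_{K^H}U^H\to U$ is injective. Second, by
Hilbert's Theorem 90, $V^{G_{F/K}}=K\otimes_{K_n}V_n$ for any finite Galois
extension $K/K_n$. So the spaces $V_n$ span $V$ over $F$, and $V$ is admissible
if and only if $\dim_{K_n}V_n<\infty$ for all $n$.

\subsection{Translation invariants}
For $v\in V_n$ and $y_1,\dots,y_n\in F$ algebraically independent over $k$, write
$v(y_1,\dots,y_n)=\sigma v$, where $\sigma\in G_{F/k}$ is any element with
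$\sigma x_i=y_i$ for $i\le n$. Let $W_n=W_n(V)\subset V_n$ be the $k$-space of
vectors fixed by all translations $x_i\mapsto x_i+c_i$ with $c_i\in\Q$. Then
$W_n\subset W_{n+1}$, and $\GL_n(\Q)$ acts on $W_n$ through linear substitutions
of the variables.

\begin{lemma}\label{poly}
Let $V\in\cA$.
\begin{enumerate}
\item $V_n=K_n\otimes_kW_n$.
\item $W_n$ is a polynomial representation of $\GL_n$.
\item For $N\ge n$, the subspace $W_n\subset W_N$ is the sum of the weight spaces
with weights of the form $(d_1,\dots,d_n,0,\dots,0)$.
\end{enumerate}
\end{lemma}
{\it Proof.} In (1) and (2) we may assume that $n\ge1$.

(1) By Theorem \ref{class} for $G=\SL_{n+1}$, the space $V_n$ is the generic
fibre of a $G_A$-equivariant bundle $\cV$ on $\PP^n_k$. Through $j$ we get an
algebraic action of $\SL_{n+1}$ on $\cV$, which agrees with the given action on
$\SL_{n+1}(\Q)$. The algebraic group of translations acts simply transitively on
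${\mathbb A}^n_k$. So its invariants $W'$ in $H^0({\mathbb A}^n_k,\cV)$ satisfy
$V_n=K_n\otimes_kW'$. Clearly $W'\subset W_n$. The fixed field of the rational
translations is $k$, so $K_n\otimes_kW_n\to V_n$ is injective, and $W_n=W'$.
This also shows that the action of $\SL_n(\Q)$ on $W_n$ is algebraic.

(2) Let $w\in W_n\subset W_{n+1}$. By the last remark, $g\mapsto gw$ is a
morphism $\SL_{n+1}\to W_{n+1}$. It is right invariant under the subgroup
${\mathbb G}_a^n$ fixing $x_1,\dots,x_n$, since the rational points of that
subgroup fix $w$. It thus descends to the variety of linearly independent
$n$-tuples $(y_1,\dots,y_n)$ of linear forms in $x_1,\dots,x_{n+1}$. The
complement of this variety in the affine space of all $n$-tuples has codimension
two. Hence, for linear forms with rational coefficients, $w(y_1,\dots,y_n)$ is a
polynomial in these coefficients. Now take $y_i=gx_i$ with $g\in\GL_n(\Q)$.

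(3) Rescaling $x_{n+1},\dots,x_N$ fixes $W_n$ pointwise, which gives one
inclusion. Conversely, let $w\in W_N$ have weight $(d_1,\dots,d_n,0,\dots,0)$.
Its weight in $W_{2N}$ is of the same form. By (2), $W_{2N}$ embeds into a sum of
tensor powers of the standard representation. So $w$ is fixed by all permutations
of $x_{n+1},\dots,x_{2N}$. It follows that
$$w(x_1,\dots,x_n,y)=w(x_1,\dots,x_n,z)$$
whenever the $(N-n)$-tuples $y$ and $z$ are jointly algebraically independent
over $K_n$. Comparing with a third tuple independent of both, we get the same
equality whenever each of $y$ and $z$ is algebraically independent over $K_n$.
Thus $w\in V_n$, and so $w\in W_n$. \qed

Following \cite{adm}, let $\fm$ be the kernel of the multiplication
$F\otimes_\Q F\to F$. It is an object of $\cC$, with $F$ acting through the first
factor, and its tensor powers are taken over $F$. Put
$\delta a=1\otimes a-a\otimes1$. The map $b\otimes a\mapsto b\,\delta a$
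identifies $F\otimes_\Q(F/\Q)$ with $\fm$. Let $E_n\subset\fm$ be the $k$-span of
$\delta x_1,\dots,\delta x_n$, which is the standard representation of $\GL_n$.
Put $E=\bigcup_nE_n$ and $e_q=\delta x_1\otimes\dots\otimes\delta x_q$.

We recall Schur--Weyl duality (see \cite[Ch.~I, Appendix A]{mac}). Let $U$ be a
polynomial representation of $\GL_N$ and $N\ge q$. Evaluation at $e_q$ identifies
$\Hom_{\GL_N}(E_N^{\otimes q},U)$ with the weight space of $U$ of weight
$(1^q,0^{N-q})$. The part of $U$ of degree $q$ is
$\Hom_{\GL_N}(E_N^{\otimes q},U)\otimes_{\fS_q}E_N^{\otimes q}$.

\begin{lemma}\label{multi}
For $V\in\cA$, evaluation at $e_q$ identifies $\Hom_\cC(\fm^{\otimes q},V)$ with
the weight space of $W_q$ of weight $(1,\dots,1)$.
\end{lemma}
{\it Proof.} A morphism $\fm^{\otimes q}\to V$ is the same as a
$G_{F/k}$-equivariant multi-additive map $(F/\Q)^q\to V$. Writing
$a_i=(t_i+a_i)-t_i$ with $t_i$ generic, we see that such a map is determined by
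its values on algebraically independent tuples. These tuples form a single orbit,
so evaluation at $e_q$ is injective.

Let $w\in W_q$ have weight $(1,\dots,1)$. It is the image of $e_q$ under a
$\GL_{q+1}$-equivariant map $E_{q+1}^{\otimes q}\to W_{q+1}$. Therefore
\begin{equation}\label{add}
w(y_1,\dots,y_i+u,\dots,y_q)=w(y_1,\dots,y_i,\dots,y_q)+w(y_1,\dots,u,\dots,y_q)
\end{equation}
for $(y_1,\dots,y_q,u)=(x_1,\dots,x_{q+1})$, and hence for all algebraically
independent $y_1,\dots,y_q,u$. Given any $a\in F^q$, choose $t_1,\dots,t_q$
algebraically independent over $k(a)$ and put
$$\Delta(a)=\sum_{\eta\in\{0,1\}^q}(-1)^{q-\eta_1-\dots-\eta_q}\,
w(t_1+\eta_1a_1,\dots,t_q+\eta_qa_q).$$

Replace $t_i$ by $t_i+u$, with $u$ transcendental over $k(a,t)$. By (\ref{add}),
the changes in any two terms that differ only in $\eta_i$ cancel. Any two choices
of $t$ are linked by such replacements, through a third choice independent of
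both. So $\Delta(a)$ does not depend on $t$, and $\Delta$ is equivariant.

To see that $\Delta$ is additive in the $i$-th variable, compute its values at
$a_i$ and at $a_i+a_i'$ using $t_i$, and its value at $a'_i$ using $t_i+a_i$. It
vanishes if some $a_i$ is rational, because $w\in W_q$. Finally,
$\Delta(x_1,\dots,x_q)=w$ by (\ref{add}). \qed

For a sequence $M=(M_q)_{q\ge0}$ of right $k[\fS_q]$-modules and a $k$-space $U$,
put $$M[U]=\bigoplus\nolimits_qM_q\otimes_{\fS_q}U^{\otimes q}.$$

\begin{proposition}\label{basis}
Let $V\in\cA$ and $M_q=\Hom_\cC(\fm^{\otimes q},V)$. Then the evaluation maps
$M[E_n]\to W_n$ and $F\otimes_kM[E]\to V$ are bijective.
\end{proposition}
{\it Proof.} By Lemmas \ref{poly} and \ref{multi} and Schur--Weyl duality,
$M[E_N]\to W_N$ is bijective in degree $q$ for all $N\ge q$. Pass to the weights
supported on the first $n$ coordinates. By Lemma \ref{poly}(3), this gives the
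first assertion. The second follows from Lemma \ref{poly}(1), since $V$ is the
union of its subspaces $F\otimes_{K_n}V_n$. \qed

\subsection{Description of the category}
Let $R=k\otimes_\Q k\supset\fn$ be as in \S\ref{sec-lin}. Define a $k$-linear
category $\cB$ whose objects are the sets $[q]=\{1,\dots,q\}$, $q\ge0$, by
$$\cB([p],[q])=\bigoplus_{f:[p]\to[q]}R_{f,1}\otimes_k\dots\otimes_kR_{f,q},
\qquad R_{f,l}=\begin{cases}R&\text{if $l\in f([p])$,}\\
\fn&\text{otherwise.}\end{cases}$$
The sum is over all maps of sets, and the composition is
$$\big(f',\textstyle\bigotimes_mr'_m\big)\circ\big(f,\bigotimes_lr_l\big)=
\big(f'f,\ \bigotimes_m(r'_m\prod_{f'(l)=m}r_l)\big).$$
A {\sl $\cB$-module} is a contravariant $k$-linear functor $[q]\mapsto M_q$ from
$\cB$ to $k$-spaces. In particular, $\fS_q$ acts on $M_q$. We call $M$
{\sl admissible} if $\dim_kM[k^n]<\infty$ for all $n$.

Let $\fa$ be an ideal in a commutative $F\otimes_kR$-algebra, containing the
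image of $\fn$. Then $[q]\mapsto\fa^{\otimes q}$ is a covariant functor on $\cB$:
the morphism $b=(f,\bigotimes r_l)$ acts by
$b_*(\bigotimes_ia_i)=\bigotimes_l(r_l\prod_{f(i)=l}a_i)$. This is a variant of
Loday's functor on pointed sets, cf.\ \cite{pir}. Put
$$M\langle\fa\rangle=\Big(\bigoplus\nolimits_qM_q\otimes_k\fa^{\otimes q}\Big)
\Big/\big\langle b^*\mu\otimes z-\mu\otimes b_*z\big\rangle.$$
For $\fa=\fm$ the maps $b_*$ are morphisms in $\cC$, so
$M\langle\fm\rangle\in\cC$.

\begin{lemma}\label{order}
Let $M$ be an admissible $\cB$-module.
\begin{enumerate}
\item For each $q$ there is an integer $s(q)$ such that, for every $\fa$, the map
$M_q\otimes_k\fa^{\otimes q}\to M\langle\fa\rangle$ factors through
$M_q\otimes_k(\fa/\fa^{s(q)})^{\otimes q}$.
\item The inclusion $E\subset\fm$ induces a bijection
$F\otimes_kM[E]\to M\langle\fm\rangle$.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) Let $q\ge1$. The space of $\fS_s$-invariants in $M_{s+q-1}$ is
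isomorphic to the weight space of weight $(s,1,\dots,1)$ in $M[k^q]$. As $M[k^q]$
is finite-dimensional, it vanishes for large $s$. Let $b:[s+q-1]\to[q]$ be the
monotone surjection that collapses $[s]$ to $1$, with all coefficients equal to
$1$. For $\mu\in M_q$ the vector $b^*\mu$ is $\fS_s$-invariant, hence zero. The
image of $b_*$ is $\fa^s\otimes\fa^{\otimes(q-1)}$, so
$\mu\otimes\fa^s\otimes\fa^{\otimes(q-1)}$ maps to zero in $M\langle\fa\rangle$.
By symmetry the same holds for the other factors.

(2) Put $S=k[x_1,x_2,\dots]$, and let $\fm'$ be the kernel of the multiplication
$F\otimes_\Q S\to F$. The ring $F\otimes_\Q S$ is the polynomial ring over
$F\otimes_kR$ in the variables $\delta x_i$. Hence
$$\fm'=F\otimes_k\Big(\fn\oplus\bigoplus\nolimits_{d\ge1}
R\otimes_k\mathrm{Sym}^dE\Big).$$
The $\fS_p$-orbits of maps $[p]\to[q]$ correspond to the decompositions
$p=d_1+\dots+d_q$, and their stabilizers are the groups $\prod\fS_{d_l}$. So the
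maps $b\otimes z\mapsto b_*z$ give an isomorphism of functors of $[q]$
$$F\otimes_k\bigoplus\nolimits_p\cB([p],[q])\otimes_{\fS_p}E^{\otimes p}
\stackrel{\sim}{\longrightarrow}(\fm')^{\otimes q}.$$
By Yoneda's lemma, $M\langle\fm'\rangle=F\otimes_kM[E]$.

The field $F$ is formally \'etale over $S$. So the multiplication
$F\otimes_\Q F\to F$ lifts uniquely to a homomorphism of $F\otimes_\Q S$-algebras
$F\otimes_\Q F\to(F\otimes_\Q S)/(\fm')^s$. By uniqueness of such liftings, it
induces an inverse to the natural map $\fm'/(\fm')^s\to\fm/\fm^s$, for each $s$.

By (1), $M\langle\fa\rangle$ is the quotient of
$\bigoplus_qM_q\otimes_k(\fa/\fa^{s(q)})^{\otimes q}$ by the images of the
defining relations. For $b\in\cB([p],[q])$, the image of
$b^*\mu\otimes z-\mu\otimes b_*z$ depends only on the class of $z$ in
$(\fa/\fa^s)^{\otimes p}$, where $s=\max(s(p),s(q))$. The generators and the
relations are therefore the same for $\fm'$ and for $\fm$. \qed

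\begin{theorem}\label{adm-th}
For every field $k$ of characteristic zero, the functors
$$V\longmapsto\big(\Hom_\cC(\fm^{\otimes q},V)\big)_{q\ge0}\qquad\text{and}\qquad
M\longmapsto M\langle\fm\rangle$$
are mutually inverse equivalences between $\cA$ and the category of admissible
$\cB$-modules.
\end{theorem}
{\it Proof.} Let $V\in\cA$, and let $M$ be the corresponding module. By
Proposition \ref{basis} and Lemma \ref{poly}(1), $M$ is admissible. By
Proposition \ref{basis} and Lemma \ref{order}(2), the evaluation
$M\langle\fm\rangle\to V$ is bijective.

Conversely, let $M$ be admissible and $V=M\langle\fm\rangle=F\otimes_kM[E]$. A
vector $v\in V_n$ lies in $F\otimes_kM[E_N]$ for some $N\ge n$. Choose
$\sigma\in G_{F/K_n}$ with $\sigma x_i=x_{N+i}$ for $n<i\le N$. Then $v=\sigma v$
lies in
$$F\otimes_k\big(M[E_N]\cap M[\sigma E_N]\big)=F\otimes_kM[E_n].$$
The space $M[E_n]$ is fixed pointwise by $G_{F/K_n}$ and by the rational
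translations. Hence
\begin{equation}\label{inv}
V_n=K_n\otimes_kM[E_n],\qquad W_n(V)=M[E_n].
\end{equation}
So $V$ is admissible. The weight space of $M[E_q]$ of weight $(1,\dots,1)$ is
$M_q\otimes e_q$. By Lemma \ref{multi}, the natural map
$M_q\to\Hom_\cC(\fm^{\otimes q},V)$ is therefore bijective. \qed

\begin{corollary}\label{conj}
Let $k$ be any field of characteristic zero, and put $\Omega=\Omega^1_{F/k}$.
\begin{enumerate}
\item The irreducible admissible semi-linear representations of $G_{F/k}$ are,
without repetition, the $S^\lambda_F\Omega$ for all partitions $\lambda$. In
particular, each of them is a direct summand of $\bigotimes^\bullet_F\Omega$.
\item Every object of $\cA$ is a quotient of a direct sum of objects
$(\fm/\fm^s)^{\otimes q}$. Every finitely generated object of $\cA$ has finite
length, with composition factors of the form $S^\lambda_F\Omega$.
\end{enumerate}
\end{corollary}
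{\it Proof.} Identifying $\delta x_i$ with $dx_i$, we have
$S^\lambda_F\Omega=F\otimes_kS^\lambda E$. The argument that gave (\ref{inv})
shows that this object is admissible, with $W_n=S^\lambda E_n$. Thus different
partitions give non-isomorphic objects. A non-zero subobject $U$ is admissible,
so $W_n(U)\neq0$ for all large $n$ by Lemma \ref{poly}(1). As $S^\lambda E_n$ is
irreducible under $\GL_n(\Q)$, we get $W_n(U)=S^\lambda E_n$ for these $n$. Hence
$U=S^\lambda_F\Omega$, and $S^\lambda_F\Omega$ is irreducible.

Consider the objects of $\cC$ that have a finite filtration whose quotients are
direct sums of objects $S^\lambda_F\Omega$. This class is closed under
extensions, quotients and tensor products. It contains
$\fm/\fm^2=\Omega^1_{F/\Q}$, which is an extension of $\Omega$ by
$F\otimes_k\Omega^1_{k/\Q}$, a direct sum of copies of $F$. As $\fm^i/\fm^{i+1}$
is a quotient of $(\fm/\fm^2)^{\otimes i}$, the class contains all
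$(\fm/\fm^s)^{\otimes q}$.

By Theorem \ref{adm-th} and Lemma \ref{order}(1), any $V\in\cA$ is the sum of the
images of morphisms $(\fm/\fm^s)^{\otimes q}\to V$. These images belong to our
class, and (1) follows.

It remains to see that such an image $U$ has finite length. Since
$\fm/\fm^s=\fm'/(\fm')^s$, the space $U$ is spanned over $F$ by vectors of
$\bigcup_nW_n(U)$ of degree at most $q(s-1)$. By Proposition \ref{basis}, the
$\cB$-module of $U$ vanishes on $[p]$ for $p>q(s-1)$. So this module has finite
total dimension. All subobjects of $U$ are admissible, so by Theorem
\ref{adm-th} this dimension bounds the length of $U$. \qed

{\it Remark.} Let $k$ be algebraically closed, and let ${\mathcal I}_G$ be the
category of homotopy invariant representations of \cite[\S7.2]{pgl}. If an
irreducible $W\in{\mathcal I}_G$ lies in an object of $\cA$, then its $F$-span
has a quotient $S^\lambda_F\Omega$, into which $W$ embeds. By
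\cite[Proposition 7.6]{pgl}, any morphism from $W$ to $\bigotimes^q_F\Omega$
takes values in $\Omega^q_{F/k}$. So the remaining part (1) of the conjecture is
equivalent to the statement that every irreducible object of ${\mathcal I}_G$
embeds into $\Omega^\bullet_{F/k}$.

\appendix
\section{Representations of degree one over algebraic extensions of finite fields}

\begin{proposition}\label{sharp}
Let $k$ be algebraic over a finite field, $n\ge1$, $\Gamma=\PGL_{n+1}(k)$ and
$L=k(\PP^n_k)$. If $k$ is finite, then the functor {\rm(\ref{gen})} is not full.
If $k$ is infinite, then some semi-linear representation of degree one is not the
generic fibre of any coherent $\Gamma$-sheaf.
\end{proposition}
{\it Proof.} If $k$ is finite, then $\End(\cO)=k$, while $\End(L)=L^\Gamma$ has
transcendence degree $n$ over $k$.

Let $k$ be infinite. Then $\Gamma$ is countable and locally finite, and it
preserves no non-zero divisor. So we can choose inductively finite subgroups
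$\Gamma_1\subset\Gamma_2\subset\dots$ with union $\Gamma$, non-constant functions
$f_i\in L^{\Gamma_i}$, and elements $g_i\in\Gamma_{i+1}$ with
$g_if_i/f_i\notin k$. For any integers $m_i$, the product
$$c(g)=\prod\nolimits_{i\ge1}(gf_i/f_i)^{m_i}$$
has finitely many non-trivial factors, and it defines a $1$-cocycle on $\Gamma$.
The value $c(g_i)$ involves only the first $i$ factors. We can therefore choose
the $m_i$ successively so that the polar divisor of $c(g_i)$ has degree at least
$i$.

Let $V=Lv$ with $gv=c(g)v$. Suppose that $V$ is the generic fibre of a coherent
$\Gamma$-sheaf. This sheaf is invertible, as $\Gamma$ is Zariski dense. If $D$ is
the divisor of its rational section $v$, then $\mathrm{div}\,c(g)=gD-D$ for all
$g$. The polar divisors of the functions $c(g)$ then have bounded degree, a
contradiction. \qed

\begin{thebibliography}{Ro3}
\bibitem[BT]{bt} A.~Borel, J.~Tits, {\it Homomorphismes ``abstraits'' de groupes
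alg\'ebriques simples}, Ann. of Math. {\bf 97} (1973), 499--571.
\bibitem[CC]{cc} S.~Cantat, Y.~de Cornulier, {\it Commensurating actions of
birational groups and groups of pseudo-automorphisms}, arXiv:1704.02043.
\bibitem[M]{mac} I.~G.~Macdonald, {\it Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.
\bibitem[P]{pir} T.~Pirashvili, {\it Hodge decomposition for higher order
Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000), 151--179.
\bibitem[Ra]{ra} I.~A.~Rapinchuk, {\it On linear representations of Chevalley
groups over commutative rings}, arXiv:1005.0422.
\bibitem[Ro1]{pgl} M.~Rovinsky, {\it Semi-linear representations of $PGL$},
arXiv:math/0306333.
\bibitem[Ro2]{adm} M.~Rovinsky, {\it Admissible semi-linear representations},
arXiv:math/0506043.
\bibitem[Ro3]{surv} M.~Rovinsky, {\it Representations of field automorphism
groups}, arXiv:math/0507388.
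\bibitem[SS]{ss} R.~Sch\"afke, M.~F.~Singer, {\it Consistent systems of linear
differential and difference equations}, arXiv:1605.02616.
\end{thebibliography}
\end{document}
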